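\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\word}{\mathbf{v}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\syn}{\operatorname{syn}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ancillary photons and the fusion of qudits]{Ancillary photons and the fusion of qudits by static linear optics}
\author{Claude}
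\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many ancillary photons a fixed interferometer needs in order to project two photonic qudits of dimension $d$ onto a maximally entangled state. With $k\geq 2d$ ancillary photons, we show that the least possible failure probability lies between $(d-1)/(k+2)$ and $16d\log(d+1)/k$. The logarithm is necessary for interferometers which do not mix the levels of the qudit. For arbitrary interferometers, the least possible average infidelity has exact order $d^2/k^2$. The impossibility results come from a stopping-time inequality in the Bargmann--Fock space.
\end{abstract}

\maketitle

\section{Introduction}

Equip the polynomials in $z\in\CC^m$ with the Bargmann--Fock inner product \cite{Bargmann},
\begin{equation}\label{eq:fock}
	\langle G,H\rangle=\pi^{-m}\int_{\CC^m}G(z)\overline{H(z)}\,\ee^{-|z|^2}\,\dd z ,
\end{equation}
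where $\dd z$ is Lebesgue measure. The monomials $z^\alpha/\sqrt{\alpha!}$ are orthonormal, and they represent the states of light with $\alpha_\ell$ photons in the mode $\ell$. An interferometer is a unitary change of variables, and photon counting is measurement in the monomial basis.

Fix integers $d\geq2$ and $k\geq0$. A \emph{static scheme with $k$ ancillary photons} consists of an integer $m\geq 2d$, an orthonormal basis
\begin{equation}\label{eq:basis}
	x_0,\dots,x_{d-1},\quad y_0,\dots,y_{d-1},\quad w_1,\dots,w_{m-2d}
\end{equation}
of the linear forms on $\CC^m$, and a polynomial $\Phi$ in the forms $w$ alone, of norm one and degree at most $k$. The $x_i$ and $y_j$ are the levels of two qudits, each carried by one photon, and $\Phi$ is the ancilla. The word ``static'' means that there is no feed-forward from some detectors to the rest of the apparatus. To each outcome $\alpha$ we attach the $d\times d$ matrix
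\begin{equation}\label{eq:M}
	(M_\alpha)_{ij}=\frac{\langle x_iy_j\Phi,z^\alpha\rangle}{\sqrt{\alpha!}},
	\qquad\text{so that}\qquad \sum_\alpha\|M_\alpha\|_2^2=d^2 .
\end{equation}

If each qudit is maximally entangled with a distant partner, the outcome $\alpha$ leaves the two partners in the unnormalized state $M_\alpha/d$. We call $\alpha$ \emph{successful} when $M_\alpha$ is a non-zero multiple of a unitary matrix. The partners are then in a known maximally entangled state. The \emph{success probability} of the scheme is
\begin{equation}\label{eq:p}
	p=\frac1{d^2}\sum_{\alpha\text{ successful}}\|M_\alpha\|_2^2 .
\end{equation}
This operation, called fusion, is the measurement behind teleportation and entanglement swapping. Unambiguous discrimination of the Bell states is the special case in which the unitary matrices must belong to one fixed orthogonal basis.

For qubits the problem has a long history. Without ancillas, Bell states can be identified with probability $1/2$ and no more \cite{CL}. Grice \cite{Grice} reached $1-1/(k+2)$ whenever $k+2$ is a power of two, and Olivo and Grosshans \cite{OG} showed that this is optimal among polarization-preserving interferometers. Unentangled ancillas were considered in \cite{EvL}.

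Much less is known for $d\geq3$. A rank argument going back to Calsamiglia \cite{Calsamiglia} shows that $p=0$ unless $k\geq d-2$, but does not bound $p$ beyond this threshold. When feed-forward is allowed, the methods of Knill, Laflamme and Milburn \cite{KLM} give success probability close to one \cite{Dusek}. Static schemes were designed for high-dimensional teleportation in \cite{Luo}. For general $d$, the best that we know of use $d-2$ ancillary photons and succeed with probability about $2/d^2$; they are due to Bharos, Markovich and Borregaard \cite{BMB} for even $d$, and to \"Ust\"un, Rieffel, Devitt and Saied \cite{URDS} for all $d$. The pairwise fusion of \cite{YA} has a high success probability, but it projects onto states of Schmidt rank two.

These works leave open whether the success probability has to decay with the dimension, and how many photons it costs to prevent this. We show that a constant success probability requires order $d$ photons and is achieved with order $d\log d$. For approximate fusion we find the optimal error up to an absolute constant.

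Section \ref{s:results} contains the statements. In Section \ref{s:stopping} we prove an inequality for the singular values of the $M_\alpha$ which holds for every scheme, and in Section \ref{s:coupon} we evaluate it for interferometers which preserve levels. Section \ref{s:family} introduces a family of schemes whose matrices can be computed exactly, and Section \ref{s:weights} selects two members of this family. The pieces are assembled in Section \ref{s:proofs}.

\begin{remark}
For a matrix $M$ we write $\|M\|_1$ for the trace norm, $\|M\|_2$ for the Hilbert--Schmidt norm, and $S_r(M)$ for the sum of the $r$ smallest eigenvalues of $M^*M$. Levels are indexed by $\ZZ_d=\ZZ/d\ZZ$. For a multi-index $a$, $|a|$ is the sum of its entries, and $\mathbf 1_i$ denotes the $i$-th coordinate vector. Appendix \ref{app:symbols} lists the recurring symbols.
\end{remark}

\section{Results and outline of the method}\label{s:results}

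\subsection{Results}

Two further quantities measure the value of the outcomes which are not successful.

\begin{definition}\label{def:merit}
The \emph{filtered success probability} and the \emph{average fidelity} of a scheme are
\begin{equation}\label{eq:merit}
	p^*=\frac1d\sum_\alpha S_1(M_\alpha),\qquad F=\frac1{d^3}\sum_\alpha\|M_\alpha\|_1^2 .
\end{equation}
We write $p(d,k)$, $p^*(d,k)$ and $F(d,k)$ for the suprema of $p$, $p^*$ and $F$ over all static schemes with $k$ ancillary photons, the number of modes being arbitrary.
\end{definition}

The number $p^*$ is the probability of reaching a maximally entangled state when the best local filter is applied to one partner, and clearly $p\leq p^*$. The number $F$ is the mean fidelity with a fixed maximally entangled state after the best unitary correction, when no outcome is discarded. Mixed ancillas give nothing more, since revealing which pure state was prepared can only help.

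\begin{theorem}\label{thm:p}
For all $d\geq2$ and $k\geq0$,
\begin{equation}\label{eq:p_ub}
	p(d,k)\leq p^*(d,k)\leq\max\left\{0,\,1-\frac{d-1}{k+2}\right\}.
\end{equation}
If $k\geq2d$, then
\begin{equation}\label{eq:p_lb}
	p(d,k)\geq(d+1)^{-4/\lfloor k/(2d)\rfloor}\geq1-\frac{16\,d\log(d+1)}{k}.
\end{equation}
\end{theorem}

Thus failure probability $\eps$ requires $k\geq(d-1)/\eps-2$, and it is attained with $k=O(\eps^{-1}d\log d)$. For $k<d-2$, \eqref{eq:p_ub} is the rank obstruction, and for $d=2$ it is attained by Grice's schemes.

For the fidelity, no logarithm appears.

\begin{theorem}\label{thm:F}
For all $d\geq2$ and $k\geq0$, with $\eta=\min\{1,d/(k+2)\}$,
\begin{equation}
	\frac{\eta^2}{36}\leq1-F(d,k)\leq8\pi^2\eta^2 .
\end{equation}
\end{theorem}

The logarithm in \eqref{eq:p_lb} cannot be removed within a natural class of interferometers, which contains ours and the polarization-preserving ones of \cite{OG}.

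\begin{definition}\label{def:level}
A scheme \emph{preserves levels} if each variable $z_\ell$ occurs in at most one of the forms $x_0,\dots,x_{d-1}$. The suprema of $p$ and $p^*$ over such schemes are written $p_\lev(d,k)$ and $p^*_\lev(d,k)$.
\end{definition}

\begin{theorem}\label{thm:lev}
For all $d\geq2$ and $k\geq2d$,
\begin{equation}
	d^{-32d/k}\leq p_\lev(d,k)\leq p_\lev^*(d,k)\leq d^{-d/(9k)} .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:limits}
Two questions remain open. We do not know whether an interferometer which mixes levels can remove the logarithm from \eqref{eq:p_lb}. Also, our successful outcomes project onto the standard Bell states multiplied by known phases, one for each level. Phase shifters undo these phases, so this suffices for teleportation and swapping, but our schemes do not discriminate a fixed Bell basis. The bound \eqref{eq:p_ub} applies to that harder task as well. Throughout, detectors are ideal, and the ancilla may be any state of at most $k$ photons.
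\end{remark}

\subsection{Strategy}

A successful outcome carries no information about the first qudit alone. To bound $p$, we therefore show that photon counting always leaks such information. Put $n=k+2$ and reveal the $n$ detected photons in a random order. Each detector is blind to a hyperplane of states of the first qudit, so after $t\leq d-1$ steps some state $u$ is still invisible to all the detectors which have fired. On input $u$, the observed sequence can only have been produced by the other $n-1$ photons. No interference term is present, and its probability is reduced by exactly the factor $1-t/n$. This gives \eqref{eq:p_ub}. When levels are preserved, an invisible state survives until nearly every level has been seen, and a coupon-collector estimate produces the logarithm.

In the other direction, we hide each of the $2d$ input modes among $c$ ancillary modes by the Fourier teleportation device of \cite{KLM}. A single congruence on the ancillary photon numbers lets the detectors read the difference of the two levels, and nothing has to be fed forward. What remains is to choose the distribution of these photon numbers. Exponentially increasing weights give \eqref{eq:p_lb}, and sine weights give the fidelity estimate.

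\section{Detecting the photons one at a time}\label{s:stopping}

We use two standard properties of \eqref{eq:fock}, writing $\partial_\ell=\partial/\partial z_\ell$.
\begin{enumerate}
\item[(a)] If $G$ and $H$ are polynomials in disjoint subsets of an orthonormal family of linear forms, then $\|GH\|=\|G\|\,\|H\|$.
\item[(b)] If $G$ is homogeneous of degree $\nu$, then $\sum_\ell\|\partial_\ell G\|^2=\nu\|G\|^2$.
\end{enumerate}
The first follows from unitary invariance and Fubini's theorem, and the second from the orthogonality of monomials.

In this section and the next we assume that $\Phi$ is homogeneous of degree exactly $k$, and we put $n=k+2$. This loses no generality. Indeed, if $\Phi=\sum_\nu\Phi_\nu$ is the homogeneous expansion, we add one mode and replace $\Phi$ by
\[
	\sum_\nu\Phi_\nu\, \frac{z_{m+1}^{k-\nu}}{\sqrt{(k-\nu)!}}.
\]
Since $M_\alpha$ depends only on $\Phi_{|\alpha|-2}$, the non-zero matrices are unchanged. The property of preserving levels is unchanged as well.

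A \emph{word} is a sequence $\word=(\ell_1,\dots,\ell_t)$ in $\{1,\dots,m\}$. We put $|\word|=t$ and $\partial_\word=\partial_{\ell_1}\cdots\partial_{\ell_t}$. For $G$ homogeneous of degree $\nu\geq t$, let
\begin{equation}\label{eq:mu}
	\mu_G(\word)=\frac{(\nu-t)!}{\nu!}\,\|\partial_\word G\|^2 .
\end{equation}
By (b),
\begin{equation}\label{eq:consistent}
	\mu_G(\word)=\sum_\ell\mu_G(\word,\ell)\qquad\text{when }t<\nu .
\end{equation}
If $t=\nu$ and $\word$ contains each letter $\ell$ exactly $\alpha_\ell$ times, then $\partial_\word G=\langle G,z^\alpha\rangle$, and so
\begin{equation}\label{eq:full}
	\mu_G(\word)=\frac{\alpha!}{\nu!}\cdot\frac{|\langle G,z^\alpha\rangle|^2}{\alpha!}.
\end{equation}
There are $\nu!/\alpha!$ such words. For $\|G\|=1$, therefore, $\mu_G$ is the law obtained by counting the photons of $G$ and listing them in a uniformly random order. This representation is familiar from boson sampling \cite{Clifford}.

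For $u\in\CC^d$ write $x(u)=\sum_iu_ix_i$. Each $\partial_\ell x(u)$ is a constant which depends linearly on $u$. The subspace of states invisible to the word $\word=(\ell_1,\dots,\ell_t)$ is
\begin{equation}\label{eq:K}
	K(\word)=\{u\in\CC^d\::\:\partial_{\ell_1}x(u)=\dots=\partial_{\ell_t}x(u)=0\}.
\end{equation}
Its dimension is $d$ for the empty word and drops by at most one with each letter. We also define
\begin{equation}\label{eq:QP}
	Q_\word(u)=\frac1d\sum_j\mu_{x(u)y_j\Phi}(\word),\qquad
	\PP(\word)=\frac1d\sum_j\mu_{y_j\Phi}(\word),
\end{equation}
for $|\word|\leq n$ and $|\word|\leq n-1$ respectively. Then $Q_\word$ is a non-negative Hermitian form on $\CC^d$. The numbers $\PP(\word)$ are the probabilities of the prefixes of a random word of length $n-1$, whose law is invariant under permutations of the positions.

\begin{lemma}\label{lem:invisible}
Let $u\in K(\word)$. If $|\word|=n$, then $Q_\word(u)=0$. Otherwise,
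\begin{equation}
	Q_\word(u)=\left(1-\frac{|\word|}{n}\right)\PP(\word)\,|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $t=|\word|$. None of the derivatives in $\partial_\word$ acts on $x(u)$, so
\[
	\partial_\word\big(x(u)y_j\Phi\big)=x(u)\,\partial_\word(y_j\Phi).
\]
This vanishes if $t=n$, because $y_j\Phi$ has degree $n-1$. In general $\partial_\word(y_j\Phi)$ is again a polynomial in the forms $y$ and $w$ alone, since the derivatives of these forms are constants. By (a), the norm of the right-hand side is $|u|\,\|\partial_\word(y_j\Phi)\|$. It remains to compare the normalizations in \eqref{eq:mu}:
\[
	\frac{(n-t)!}{n!}=\frac{n-t}{n}\cdot\frac{(n-1-t)!}{(n-1)!}. \qedhere
\]
\end{proof}

\begin{definition}\label{def:tau}
Let $1\leq r\leq d-1$. For the random word with law $\PP$, let $\tau_r$ be the length of the shortest prefix $\word$ with $\dim K(\word)=r$. If there is no such prefix, let $\tau_r=n$.
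\end{definition}

\begin{theorem}\label{thm:stopping}
For every scheme and every $1\leq r\leq d-1$,
\begin{equation}\label{eq:stopping}
	\frac1{rd}\sum_\alpha S_r(M_\alpha)\leq1-\frac{\EE\,\tau_r}{n}.
\end{equation}
\end{theorem}

\begin{proof}
If $|\word|=n$ and $\word$ has letter counts $\alpha$, then \eqref{eq:M} and \eqref{eq:full} give
\[
	Q_\word(u)=\frac{\alpha!}{n!}\cdot\frac1d\,|M_\alpha^{T}u|^2 .
\]
Let $\lambda_r(Q)$ be the sum of the $r$ smallest eigenvalues of a Hermitian form $Q$. Counting the words which belong to each $\alpha$, we obtain
\begin{equation}\label{eq:words}
	\frac1d\sum_\alpha S_r(M_\alpha)=\sum_{|\word|=n}\lambda_r(Q_\word).
\end{equation}

Truncate each word of length $n$ at its shortest prefix with $\dim K=r$, and leave it whole if there is none. Let $\mathcal T$ be the set of words obtained in this way. Every word of length $n$ has exactly one prefix in $\mathcal T$. Moreover $\dim K(\word)\geq r$ for all $\word\in\mathcal T$, because the dimension drops by at most one at a time.

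Fix $\word\in\mathcal T$ and an $r$-dimensional subspace $V\subset K(\word)$. Recall that $\lambda_r(Q)\leq\tr(Q|_V)$ for every Hermitian form $Q$. Summing over the extensions $\word'$ of $\word$ of length $n$ and using \eqref{eq:consistent}, we find
\[
	\sum_{\word'}\lambda_r(Q_{\word'})\leq\sum_{\word'}\tr(Q_{\word'}|_V)=\tr(Q_\word|_V).
\]
By Lemma \ref{lem:invisible}, the last trace is zero if $|\word|=n$, and equals $r(1-|\word|/n)\PP(\word)$ otherwise. Hence \eqref{eq:words} is at most
\[
	r\sum_{\word\in\mathcal T,\ |\word|<n}\left(1-\frac{|\word|}n\right)\PP(\word)
	=r\,\EE\left(1-\frac{\tau_r}{n}\right). \qedhere
\]
\end{proof}

It takes at least $d-r$ letters to reach dimension $r$, so $\tau_r\geq\min\{n,d-r\}$. This gives a bound which does not depend on the scheme.

\begin{corollary}\label{cor:universal}
For every scheme and every $1\leq r\leq d-1$,
\begin{equation}
	\frac1{rd}\sum_\alpha S_r(M_\alpha)\leq1-\min\left\{1,\frac{d-r}{k+2}\right\}.
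\end{equation}
\end{corollary}

\section{Interferometers which preserve levels}\label{s:coupon}

When levels are preserved, most detections repeat a level which has already been seen, and $\tau_1$ is much larger than $d-1$.

\begin{proposition}\label{prop:coupon}
If a scheme preserves levels and $k\geq d-1$, then
\begin{equation}
	p^*\leq\left(\frac4d\right)^{d/(k+1)} .
\end{equation}
\end{proposition}

\begin{proof}
Say that the letter $\ell$ has level $i$ if $z_\ell$ occurs in $x_i$. Each letter has at most one level, and $\dim K(\word)$ is the number of levels absent from $\word$. By Theorem \ref{thm:stopping} with $r=1$, it suffices to bound $1-\EE\,\tau_1/n$.

Condition on the letter counts of the random word, and let $n_i$ be the number of its letters of level $i$. Then $\sum_in_i\leq n-1$, and the letters appear in a uniformly random order. We generate this order by giving the $n-1$ letters independent arrival times, uniform on $[0,1]$. Let $U_1<\dots<U_{n-1}$ be the ordered times, and put $U_n=1$. These are independent of the order of the letters, and $\EE\,U_t=t/n$. Consequently, with all expectations now conditional,
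\begin{equation}\label{eq:times}
	1-\frac{\EE\,\tau_1}n=\EE(1-U_{\tau_1})=\int_0^1\PP(N_\theta\leq1)\,\dd\theta ,
\end{equation}
where $N_\theta$ is the number of levels which have not arrived by time $1-\theta$.

The variable $N_\theta$ is a sum of independent Bernoulli variables with means $\theta^{n_i}$. Put $\kappa=(k+1)/d\geq1$. By the inequality of arithmetic and geometric means, $\sum_i\theta^{n_i}\geq d\theta^\kappa$. Therefore
\[
	\PP(N_\theta\leq1)\leq2\,\EE\,2^{-N_\theta}=2\prod_i\left(1-\frac{\theta^{n_i}}2\right)\leq2\exp\left(-\frac{d\theta^\kappa}2\right).
\]
Let $Y\geq0$ be a random variable with $\PP(Y>y)=\min\{1,2\ee^{-y/2}\}$ for $y\geq0$, so that $\EE\,Y\leq4$. The integral in \eqref{eq:times} is at most
\[
	\int_0^\infty\PP(Y>d\theta^\kappa)\,\dd\theta=\EE\left(\frac Yd\right)^{1/\kappa}\leq\left(\frac4d\right)^{1/\kappa},
\]
where the last step is Jensen's inequality. This bound holds for all letter counts, so we may remove the conditioning.
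\end{proof}

\section{An exact formula for a family of schemes}\label{s:family}

Fix an integer $c\geq0$ and let $\omega=\ee^{2\pi\ii/(c+1)}$. We use $2d(c+1)$ variables $z_{h,f}$ and $z'_{h,f}$, where $h\in\ZZ_d$ and $0\leq f\leq c$. The $c+1$ variables $z_{h,f}$ with a given $h$ form a \emph{ring}, and so do the variables $z'_{h,f}$. For $t$ taken modulo $c+1$, set
\begin{equation}\label{eq:fourier}
	x_{h,t}=\frac1{\sqrt{c+1}}\sum_{f=0}^c\omega^{tf}z_{h,f},\qquad
	y_{h,t}=\frac1{\sqrt{c+1}}\sum_{f=0}^c\omega^{tf}z'_{h,f}.
\end{equation}
These forms are an orthonormal basis. The qudits occupy $x_h=x_{h,0}$ and $y_h=y_{h,0}$, and the remaining forms are the $w$ of \eqref{eq:basis}. Any scheme with this basis preserves levels.

For $a,b\in\{0,\dots,c+1\}^d$ define
\begin{equation}\label{eq:XY}
	X_a=\prod_h\prod_{t=1}^{a_h}x_{h,t},\qquad Y_b=\prod_h\prod_{t=1}^{b_h}y_{h,t},\qquad
	\syn(a,b)=\sum_hh\,(a_h-b_h)\in\ZZ_d .
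\end{equation}
The polynomials $X_aY_b$ are distinct products of distinct basis forms, so they are orthonormal.

A \emph{weight} is a function $\psi:\ZZ^d\to[0,\infty)$ which is supported in $\{0,\dots,c\}^d$ and satisfies $\sum_a\psi(a)^2=1$. Given a weight and $\sigma\in\ZZ_d$, let
\begin{equation}\label{eq:ancilla}
	\Phi^\sigma=\sum_{\syn(a,b)=\sigma}\psi(a)\psi(b)\,X_aY_b .
\end{equation}
This polynomial involves only ancillary forms, and its degree is at most $2dc$.

Let $M_\alpha^\sigma$ be given by \eqref{eq:M} with the unnormalized $\Phi^\sigma$ in place of $\Phi$. Define $\bar p(\psi)$ and $\bar F(\psi)$ by the formulas for $p$ and $F$ in \eqref{eq:p} and \eqref{eq:merit}, applied to the matrices $M_\alpha^\sigma$ and summed over $\sigma$ as well as $\alpha$. Both formulas are homogeneous of degree two, and $\sum_\sigma\|\Phi^\sigma\|^2=1$. Thus $\bar p(\psi)$ and $\bar F(\psi)$ are weighted averages of the values of $p$ and $F$ for the normalized ancillas $\Phi^\sigma/\|\Phi^\sigma\|$, and
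\begin{equation}\label{eq:average}
	p_\lev(d,k)\geq\bar p(\psi),\qquad F(d,k)\geq\bar F(\psi)\qquad\text{whenever }k\geq2dc .
\end{equation}

We write an outcome as $\alpha=(\alpha_{h,f},\alpha'_{h,f})$. Its \emph{ring counts} $A,B$ and its \emph{phases} $\chi,\chi'$ are
\[
	A_h=\sum_f\alpha_{h,f},\quad B_h=\sum_f\alpha'_{h,f},\quad
	\chi_h=\omega^{-\sum_ff\alpha_{h,f}},\quad\chi'_h=\omega^{-\sum_ff\alpha'_{h,f}} .
\]
Outcomes with a ring count larger than $c+1$ do not occur. For the others, put
\[
	\gamma_\alpha=\frac{\langle X_AY_B,z^\alpha\rangle}{\sqrt{\alpha!}} .
\]
Every monomial of $X_AY_B$ has ring counts $A,B$. Hence, for each $A,B\in\{0,\dots,c+1\}^d$,
\begin{equation}\label{eq:gamma}
	\sum_{\alpha\text{ with ring counts }A,B}|\gamma_\alpha|^2=1 .
\end{equation}

The rotation used in the next proof is the mechanism of teleportation in \cite{KLM}.

\begin{proposition}\label{prop:formula}
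Let $\alpha$ have ring counts $A,B\in\{0,\dots,c+1\}^d$, and let $s=\sigma-\syn(A,B)$. Then
\begin{equation}\label{eq:formula}
	(M^\sigma_\alpha)_{ij}=
	\begin{cases}
	\gamma_\alpha\,\chi_i\,\chi'_j\,\psi(A-\mathbf 1_i)\,\psi(B-\mathbf 1_j),&j=i+s,\\
	0,&j\neq i+s .
	\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The monomials of $x_iy_jX_aY_b$ have ring counts $a+\mathbf 1_i$ and $b+\mathbf 1_j$. Thus only the term with $a=A-\mathbf 1_i$ and $b=B-\mathbf 1_j$ in \eqref{eq:ancilla} can contribute to $(M_\alpha^\sigma)_{ij}$. If $\psi(a)\psi(b)=0$, both sides of \eqref{eq:formula} vanish. Otherwise, since
\[
	\syn(a,b)=\syn(A,B)-i+j,
\]
this term is present exactly when $j=i+s$.

The substitution $z_{i,f}\mapsto\omega^fz_{i,f}$, made in one ring only, sends $x_{i,t}$ to $x_{i,t+1}$. It therefore sends
\[
	x_{i,0}x_{i,1}\cdots x_{i,a_i}\qquad\text{to}\qquad x_{i,1}x_{i,2}\cdots x_{i,a_i+1},
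\]
and so it sends $x_iX_a$ to $X_A$. It also multiplies the coefficient of $z^\alpha$ in any polynomial by $\chi_i^{-1}$. The same argument applies to $y_jY_b$, and we conclude that
\[
	\langle x_iy_jX_aY_b,z^\alpha\rangle=\chi_i\chi'_j\,\langle X_AY_B,z^\alpha\rangle . \qedhere
\]
\end{proof}

In particular $M^\sigma_\alpha$ has at most one non-zero entry in each row and column. Its singular values are the moduli of the entries $(i,i+s)$. For fixed $\alpha$, the shift $s$ runs once through $\ZZ_d$ as $\sigma$ does.

\section{Choosing the weight}\label{s:weights}

An outcome is successful when the non-zero entries in \eqref{eq:formula} are $d$ in number and have equal moduli. For exact fusion we therefore take $\psi$ to depend only on $|a|$ on its cube of definition.

\begin{lemma}\label{lem:slices}
Let $c\geq1$, and suppose that $\psi(a)$ depends only on $|a|$ for $a\in\{0,\dots,c\}^d$. Then
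\begin{equation}
	\bar p(\psi)\geq\Bigg(\sum_{A\in\{1,\dots,c\}^d}\psi(A-\mathbf 1_0)^2\Bigg)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $A,B\in\{1,\dots,c\}^d$. All the points $A-\mathbf 1_i$ and $B-\mathbf 1_j$ lie in $\{0,\dots,c\}^d$, so $\psi(A-\mathbf 1_i)$ and $\psi(B-\mathbf 1_j)$ do not depend on $i$ and $j$. By Proposition \ref{prop:formula}, each $M_\alpha^\sigma$ with these ring counts is a multiple of a unitary matrix, and
\[
	\frac1{d^2}\sum_\sigma\|M_\alpha^\sigma\|_2^2=|\gamma_\alpha|^2\,\psi(A-\mathbf 1_0)^2\,\psi(B-\mathbf 1_0)^2 .
\]
We sum over $\alpha$ using \eqref{eq:gamma}, and then over $A$ and $B$.
\end{proof}

A single empty ring spoils the outcome, whereas a ring reaches $c+1$ photons only if it receives a qudit photon. The weight should therefore favour full rings.

\begin{proposition}\label{prop:geometric}
For every $c\geq1$ there is a weight with $\bar p(\psi)\geq(d+1)^{-4/c}$.
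\end{proposition}

\begin{proof}
Let $q=(d+1)^{1/c}$ and $Z=q+q^2+\dots+q^c$. Define $\psi(a)^2=q^{|a|}(1+Z)^{-d}$ on $\{0,\dots,c\}^d$. Then
\[
	\sum_{A\in\{1,\dots,c\}^d}\psi(A-\mathbf 1_0)^2=\frac1q\left(\frac Z{1+Z}\right)^d\geq\frac1q\,\ee^{-d/Z}.
\]
Since $q>1$,
\[
	Z\geq\int_0^cq^t\,\dd t=\frac d{\log q},
\]
and so $\ee^{-d/Z}\geq1/q$. Lemma \ref{lem:slices} now gives $\bar p(\psi)\geq q^{-4}$.
\end{proof}

\begin{remark}
For small parameters it is better to use a single value of $|a|$. Take $d=3$ and $c=4$, and let $\psi$ be constant on the $18$ points of $\{0,\dots,4\}^3$ with $|a|=7$. There are $12$ points $A\in\{1,\dots,4\}^3$ with $|A|=8$. The ancilla has $14$ photons, and Lemma \ref{lem:slices} gives $p(3,14)\geq4/9$.
\end{remark}

For the fidelity we use a weight which tapers off at both ends. Shaping the ancillary amplitudes in order to trade heralded failure for a smaller error is an idea of Franson, Donegan, Fitch, Jacobs and Pittman \cite{Franson}.

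\begin{proposition}\label{prop:sine}
For every $c\geq0$ there is a weight with
\begin{equation}
	\bar F(\psi)=\frac1d+\frac{d-1}d\cos^4\frac\pi{c+2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $g(t)$ be proportional to $\sin\frac{\pi(t+1)}{c+2}$ for $0\leq t\leq c$ and zero for all other integers $t$, with $g\geq0$ and $\sum_tg(t)^2=1$. For $0\leq t\leq c$,
\[
	g(t-1)+g(t+1)=2g(t)\cos\frac\pi{c+2}.
\]
Multiplying by $g(t)$ and summing shows that $\sum_tg(t)g(t+1)=\cos\frac\pi{c+2}$. For $\psi(a)=\prod_hg(a_h)$ we therefore have
\[
	\rho_{i,i'}:=\sum_A\psi(A-\mathbf 1_i)\,\psi(A-\mathbf 1_{i'})=
	\begin{cases}1,&i=i',\\ \cos^2\frac\pi{c+2},&i\neq i'.\end{cases}
\]
By Proposition \ref{prop:formula} and \eqref{eq:gamma},
\[
	\bar F(\psi)=\frac1{d^3}\sum_s\sum_{A,B}\Big(\sum_i\psi(A-\mathbf 1_i)\,\psi(B-\mathbf 1_{i+s})\Big)^2
	=\frac1{d^3}\sum_{s,i,i'}\rho_{i,i'}\,\rho_{i+s,i'+s}.
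\]
The last sum has $d^2$ terms equal to $1$ and $d^2(d-1)$ terms equal to $\cos^4\frac\pi{c+2}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:p}, \ref{thm:F} and \ref{thm:lev}}\label{s:proofs}

In all three proofs, $c=\lfloor k/(2d)\rfloor$.

\begin{proof}[Proof of Theorem \ref{thm:p}]
The bound \eqref{eq:p_ub} is Corollary \ref{cor:universal} with $r=1$. If $k\geq2d$, then $c\geq1$ and $c\geq k/(4d)$. By \eqref{eq:average} and Proposition \ref{prop:geometric},
\begin{equation}\label{eq:lev_lb}
	p(d,k)\geq p_\lev(d,k)\geq(d+1)^{-4/c}\geq\exp\left(-\frac{16\,d\log(d+1)}k\right).
\end{equation}
The inequality $\ee^{-x}\geq1-x$ finishes the proof of \eqref{eq:p_lb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
We have $c+2\geq(k+2)/(2d)$ and $1-\cos^4x\leq2x^2$. By \eqref{eq:average} and Proposition \ref{prop:sine},
\[
	1-F(d,k)\leq\frac{2\pi^2}{(c+2)^2}\leq\frac{8\pi^2d^2}{(k+2)^2}.
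\]
Together with $F\geq0$, this is the upper bound.

For the lower bound, take any scheme, and let $r=\lceil d/2\rceil$ and $\beta=r/d\geq1/2$. For $M_\alpha\neq0$, put
\[
	P_\alpha=\frac{\|M_\alpha\|_2^2}{d^2},\qquad\beta_\alpha=\frac{S_r(M_\alpha)}{\|M_\alpha\|_2^2}.
\]
The $P_\alpha$ sum to one. We apply the Cauchy--Schwarz inequality separately to the $r$ smallest singular values and to the remaining ones, and obtain
\[
	\frac{\|M_\alpha\|_1^2}{d\,\|M_\alpha\|_2^2}\leq\Big(\sqrt{\beta\beta_\alpha}+\sqrt{(1-\beta)(1-\beta_\alpha)}\Big)^2\leq1-(\beta-\beta_\alpha)^2 .
\]
To check the second inequality, write $\beta=\cos^2\phi$ and $\beta_\alpha=\cos^2\phi'$ with $\phi,\phi'\in[0,\pi/2]$. The middle term is then $1-\sin^2(\phi-\phi')$, while $|\beta-\beta_\alpha|=|\sin(\phi+\phi')\sin(\phi-\phi')|$.

Averaging against $P_\alpha$ and using Jensen's inequality, we find
\[
	1-F\geq\sum_\alpha P_\alpha(\beta-\beta_\alpha)^2\geq\Big(\beta-\frac1{d^2}\sum_\alpha S_r(M_\alpha)\Big)^2 .
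\]
Since $d-r=\lfloor d/2\rfloor\geq d/3$, Corollary \ref{cor:universal} gives
\[
	\beta-\frac1{d^2}\sum_\alpha S_r(M_\alpha)\geq\beta\min\left\{1,\frac{d-r}{k+2}\right\}\geq\frac\eta6 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lev}]
The first inequality follows from \eqref{eq:lev_lb}, because $d+1\leq d^2$. For the last one, note that $k\geq4$. If $d\geq16$, then $\log(d/4)\geq\frac12\log d$, and Proposition \ref{prop:coupon} gives
\[
	-\log p_\lev^*(d,k)\geq\frac d{k+1}\log\frac d4\geq\frac{2\,d\log d}{5k}.
\]
If $d<16$, then $\log d<3$, and \eqref{eq:p_ub} gives
\[
	-\log p_\lev^*(d,k)\geq\frac{d-1}{k+2}\geq\frac d{3k}\geq\frac{d\log d}{9k}.
\]
In both cases $p^*_\lev(d,k)\leq d^{-d/(9k)}$.
\end{proof}

\appendix

\section{List of symbols}\label{app:symbols}

\begin{itemize}
\item $A,B$: the ring counts of an outcome, Section \ref{s:family}.
\item $c$: the number of ancillary modes in a ring, \eqref{eq:fourier}.
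\item $d$: the dimension of the qudits.
\item $F$, $p$, $p^*$: average fidelity, success probability and filtered success probability, \eqref{eq:p} and \eqref{eq:merit}.
\item $k$: the number of ancillary photons, with $n=k+2$.
\item $K(\word)$: the states of the first qudit which are invisible to the word $\word$, \eqref{eq:K}.
\item $M_\alpha$: the matrix of the outcome $\alpha$, \eqref{eq:M}.
\item $\PP(\word)$, $Q_\word$: the weights of a word without and with the first qudit, \eqref{eq:QP}.
\item $S_r(M)$: the sum of the $r$ smallest squared singular values of $M$.
\item $\tau_r$: the stopping time of Definition \ref{def:tau}.
\item $\Phi$, $\Phi^\sigma$, $\psi$: a general ancilla, the ancilla \eqref{eq:ancilla}, and its weight.
\end{itemize}

\end{document}
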